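# Subtrajectory Covering in Near-Quadratic Time with Radius 3 + ε

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let P be a polygonal curve with n vertices. Suppose that k center curves with at most ℓ vertices each, and no fewer, cover P at Fréchet radius Δ. We give a deterministic algorithm that finds (9 ln n + O(1))k such centers covering P at radius (3+ε)Δ. It runs in Õ(nkℓ) time, which is always Õ(n²). This improves the running time, the radius and the number of centers in the main theorem of Conradi and Driemel (ESA 2025). Up to logarithmic factors, it answers their question whether quadratic time is possible. We also obtain O(k log(kℓ)) centers at radius (9+ε)Δ, and a near-quadratic algorithm for coverage maximization.

## 1. Introduction

Let P: [0,1] → ℝ^d be a polygonal curve with n vertices. Call two curves *δ-close* if their continuous Fréchet distance is at most δ. For a curve Q, put

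$$\operatorname{Cov}(Q,\delta)=\bigcup\{[a,b] : 0\le a\le b\le 1,\ P[a,b]\text{ is }\delta\text{-close to }Q\}.$$

A set of curves *covers P at radius δ* if the union of these sets is [0,1].

In **Subtrajectory Covering** [1] we are given P, Δ > 0 and 2 ≤ ℓ ≤ n. A *center* is a curve with at most ℓ vertices. We seek a smallest set of centers that covers P at radius Δ. Let k be its size, which is not known to the algorithm.

In **Subtrajectory Coverage Maximization** [4] we are also given a budget κ. We seek κ centers that maximize the Lebesgue measure covered at radius Δ.

### Previous and new bounds

In the table, d and ε are constants.

| Source | Centers | Radius | Time |
|---|---|---|---|
| Akitaya et al. [1] | O(kℓ² log(kℓ)) | 19Δ | depends on arc length |
| Brüning, Conradi, Driemel [2] | O(kℓ log k) | 11Δ | Õ(kℓn³), expected |
| Conradi, Driemel [5] | O(k log n) | 11Δ | Õ(kℓn⁴ + ℓ²n⁴) |
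| van der Hoog, van der Horst, Ophelders [3] | O(k log n) | 4Δ | O(kn³ log⁴ n) |
| Conradi, Driemel [4] | (96 ln n + 128)k | 4Δ | O((n²ℓ + √k·n^{5/2}) log² n) |
| **Theorem 1** | (9 ln n + O(1))k | (3+ε)Δ | O(nkℓ log⁴ n) |
| **Theorem 2** | O(k log(kℓ)) | (9+ε)Δ | O(nkℓ log⁴ n), expected |

To our knowledge, [4] is the best previous result. For constant ℓ, a variant in [2] runs in expected time Õ(nk³) times a polylogarithmic function of the arc length divided by Δ. For maximization, [4] deterministically covers a fraction (e−1)/(16e) < 0.04 of the optimum at radius (4+ε)Δ, in time O((κ+ℓ)n² log² n).

Fix ε ∈ (0,1]. The following results hold in every dimension d.

**Theorem 1.** A deterministic algorithm computes at most (9 ln n + O(1))k centers that cover P at radius (3+ε)Δ. It runs in time O(dnkℓ log⁴ n), which is O(dn² log⁴ n).

**Theorem 2.** A Las Vegas algorithm computes O(k log(kℓ)) centers that cover P at radius (9+ε)Δ, in expected time O(dnkℓ log⁴ n).

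**Theorem 3.** A randomized algorithm computes at most κ centers in time O(dn² log² n). With probability at least 4/5, the measure they cover at radius (3+ε)Δ is at least 1/10 of the optimum at radius Δ.

The constants in the size bounds are absolute. The running times depend on ε only through a factor $c_\varepsilon=2^{O(\varepsilon^{-2}\log(2/\varepsilon))}$ in Lemma 4.

Write L = ℓ−1 and G = ⌈(n−1)/L⌉. Cutting P into G pieces of at most L edges shows that k ≤ G. Since GL ≤ 2n, we have kℓ ≤ 4n. Therefore

$$\frac{n^2\ell+\sqrt{k}\,n^{5/2}}{nk\ell}\ \ge\ \frac nk+\frac{\sqrt{nk}}4=\Omega(n^{2/3}).$$

So Theorem 1 improves the time bound of [4] by a factor Ω(n^{2/3}/log² n) for all k and ℓ.

### Approach

Earlier algorithms search among the subcurves of one global simplification of P. We instead split each optimal center at a single known point x that it covers. The two halves can then be replaced by a prefix and a suffix of two curves with O(ℓ) edges that depend only on x. The coverage of all these prefixes and suffixes has a description of size O(nℓ).

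A multiplicative-weights procedure discovers O(k log n) suitable points x while it builds a fractional cover. Along an edge of P, the coverage sets of the prefixes are nested on each of two subintervals. This lets us summarize them by a few intervals and avoid the cubic-size arrangement of [3,4].

Using subcurves of a simplification as centers, and rounding their ends to extremal heights of the free space, are ideas from [1–5]. Other borrowed techniques are credited where they appear.

### Conventions

We use the real RAM with square roots. Randomized algorithms may draw uniform reals. Edges may have length zero. We use the triangle inequality for the Fréchet distance and two elementary facts.

* Two segments are δ-close if their corresponding endpoints are within distance δ.
* A matching of two curves restricts to matchings of subcurves. In particular, if Q is split into Q′ and Q″, then Cov(Q,δ) ⊆ Cov(Q′,δ) ∪ Cov(Q″,δ).

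Put r = (3+ε)Δ.

## 2. Anchored windows

The first lemma adapts the endpoint-moving technique that Panigrahy [7] uses for enclosing cylinders.

**Lemma 4 (fitting a segment).** Given a curve with vertices p₁,…,p_m, a deterministic procedure running in time O(c_ε dm) either returns a segment (1+ε)Δ-close to the curve, or fails. It fails only if no segment is Δ-close to the curve.

*Proof.* Scale so that Δ = 1. To *test* a segment σ: [0,1] → ℝ^d, compute the intervals

$$I_i=\{t\in[0,1]:\|\sigma(t)-p_i\|\le1+\varepsilon\}.$$

A linear scan looks for t₁ ≤ … ≤ t_m with t_i ∈ I_i. If these exist, we return σ[t₁,t_m], which is (1+ε)-close to the curve. Otherwise the scan finds an empty I_i, or indices j < i with max I_i < min I_j. Call the corresponding one or two vertices *offending*.

We test all segments in a search tree of depth ⌈8/ε²⌉ whose root is the segment p₁p_m, and fail if all are rejected. A rejected segment σ has O(1/ε) children, one for each way of making the following choices:

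1. Choose an offending vertex p.
2. Choose z ≠ p from an (ε/4)-net of the part of σ within distance 2 of p.
3. Choose one endpoint of σ, and translate it by (ε/2)w, where w = (p−z)/‖p−z‖.

Suppose that a segment σ\* is 1-close to the curve. The endpoints of the root are within distance 1 of the corresponding endpoints of σ\*. Let σ be any rejected segment with this property.

The parameters on σ\* matched to p₁,…,p_m are nondecreasing. Hence some offending vertex p, with matched parameter t, satisfies 1+ε < ‖p−σ(t)‖ ≤ 2. Choose a net point z within ε/4 of σ(t). Then

$$\langle\sigma^*(t)-\sigma(t),w\rangle=\langle\sigma^*(t)-p,w\rangle+\|p-z\|+\langle z-\sigma(t),w\rangle\ge-1+\left(1+\tfrac{3\varepsilon}4\right)-\tfrac\varepsilon4=\tfrac\varepsilon2.$$

The vector σ\*(t)−σ(t) is a convex combination of the two endpoint errors. So one of these errors has inner product at least ε/2 with w. Moving that endpoint by (ε/2)w decreases its squared error by at least ε²/4, and preserves the property above.

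The two squared errors initially sum to at most 2. Following these moves therefore reaches an accepted segment within 8/ε² steps. ∎

The next construction joins greedily chosen segments by links, as in [8], and finds them by doubling search, as in [9].

**Lemma 5 (anchoring).** Given x ∈ [0,1], in time O(c_ε dn log n) we can compute curves F_x and B_x, each with at most 2L edges, with the following property. For every center Q with x ∈ Cov(Q,Δ), there are a prefix F of F_x and a suffix B of B_x such that

$$\operatorname{Cov}(Q,\Delta)\subseteq\operatorname{Cov}(F,r)\cup\operatorname{Cov}(B,r).$$

*Proof.* Partition the vertex sequence of P[x,1] into consecutive blocks. We require that Lemma 4 succeeds on each block and, except for the last block, fails on the block extended by the next vertex.

To find a block, start with one vertex and double the length until the procedure fails or succeeds on all remaining vertices. After a failure, bisect, keeping a success at the lower end and a failure at the upper end. This needs no monotonicity. A block of q vertices costs O(c_ε dq log n) time.

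Let s_j be the parameter at which block j starts. If block j+1 exists, then

$$\text{no segment is }\Delta\text{-close to }P[s_j,s_{j+1}].\tag{1}$$

Join the segments of consecutive blocks by straight links. Each link is (1+ε)Δ-close to the edge between the two blocks. Let F_x consist of the first 2L edges of the resulting curve, or all of them if there are fewer. Then F_x is (1+ε)Δ-close to P[x,s_{L+1}], where we put s_{L+1} = 1 if there are at most L blocks. Construct B_x in the same way on the reversal of P[0,x], and reverse the result.

Now let P[a,b] be Δ-close to Q, with a ≤ x ≤ b. Split Q into Q⁻ and Q⁺ at a point matched to x. Since Q⁺ has at most L edges, there are x = b₀ ≤ … ≤ b_L = b such that each P[b_{j−1},b_j] is Δ-close to a segment.

We claim that b ≤ s_{L+1}. This is trivial if there are at most L blocks. Otherwise we show b_j ≤ s_{j+1} by induction, starting from b₀ = s₁. If b_{j−1} ≤ s_j and b_j > s_{j+1}, then [s_j,s_{j+1}] ⊆ [b_{j−1},b_j], contradicting (1).

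Thus some prefix F of F_x is (1+ε)Δ-close to P[x,b], and hence (2+ε)Δ-close to Q⁺. It follows that Cov(Q⁺,Δ) ⊆ Cov(F,r). The argument for Q⁻ is symmetric. ∎

We call F_x and B_x the *windows* at x.

## 3. The coverage of all prefixes

A *range* of a sorted list is a set of consecutive entries.

**Lemma 6 (prefix table).** Let W: [0,m] → ℝ^d have m ≤ 2L edges, with its vertices at the integers. Let δ > 0 and write C(y) = Cov(W[0,y],δ). In time O(nm(d + log n)) we can compute:

* a set of *cuts*, including all vertex parameters of P, that divides each edge of P into at most two open intervals, called *columns*;
* a sorted set H ⊂ [0,m] of size O(nm) that contains 0 and m.

They have the following properties.

(a) For every y ∈ [0,m] there are y⁻, y⁺ ∈ H with C(y) ⊆ C(y⁻) ∪ C(y⁺).

(b) For each column J = (u,v) there is a function τ_J with C(y) ∩ J = J ∩ (u,τ_J(y)]. We obtain a partition of H into O(m) ranges, the *runs* of J. On each run, τ_J is monotone and can be evaluated in constant time.

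(c) For any x, the set {y ∈ H : x ∈ C(y)} can be listed as O(m) disjoint ranges in time O(m log n).

(d) For any y ∈ H, the set C(y) can be listed as O(n) closed intervals in time O(n log n).

*Proof.* Let D = {(x,y) : ‖P(x)−W(y)‖ ≤ δ} be the free space. We use the following facts of Alt and Godau [6]. In each cell, D is a possibly degenerate ellipse intersected with the cell, and is convex. The curves P[a,b] and W[0,y] are δ-close exactly when a coordinatewise nondecreasing path in D leads from (a,0) to (b,y). Reachability by such paths can be propagated across a cell in constant time.

**Cuts.** On each edge of P, add a cut at the first parameter c with (c,0) ∈ D, if there is one. Subdivide the cells accordingly. By convexity, every column (u,v) has this property:

$$\text{if }u<a<v\text{ and }(a,0)\in D,\text{ then }[u,a]\times\{0\}\subseteq D.\tag{2}$$

For cuts u ≤ v, let Y(u,v) be the set of heights y such that some path leads from (a,0) to (b,y) with a ≤ u and b ≥ v. We need this set only when u = v or (u,v) is a column. A cut u belongs to C(y) exactly when y ∈ Y(u,u).

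For a column J = (u,v), let t_J(y) = max{x ∈ [u,v] : (x,y) ∈ D}, where this exists. Define

$$\tau_J(y)=\begin{cases}v&\text{if }y\in Y(u,v),\\ t_J(y)&\text{if }y\in Y(u,u)\setminus Y(u,v),\\ u&\text{otherwise.}\end{cases}\tag{3}$$

By (2), a path that covers a point of J can be assumed to start at some a ≤ u. It either reaches the line x = v, or ends at (b,y) with u ≤ b < v. Any path that ends at such a point extends horizontally to (t_J(y),y). Hence C(y) ∩ J = J ∩ (u,τ_J(y)]. Moreover, if τ_J(y) > u, then C(y) contains the closed interval [u,τ_J(y)].

**Computing the sets Y.** Let Z(u,v) be the set of points on the line x = v that are reachable from some (a,0) with a ≤ u. Propagation across the column (u,v) gives Z(u,v) from Z(u,u) in O(m) time. By (2), Z(v,v) is the union of Z(u,v) and the points vertically reachable from (v,0). So one sweep computes all the required sets Z. Each meets every row in an interval.

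For z ∈ D, let h(z) be the largest height reachable from z. If (v,y_j) is the lowest point of Z(u,v) in row j, then

$$Y(u,v)=\bigcup_j\,[\,y_j,\ h(v,y_j)\,],\tag{4}$$

where j ranges over the rows that Z(u,v) meets. Indeed, a path witnessing y ∈ Y(u,v) meets the line x = v in some row j, at a point reachable from (v,y_j). Conversely, a path through (v,y_j) to height h(v,y_j) can be stopped at any intermediate height.

It remains to evaluate h at O(1) points on each vertical cell side. For a free point z in a cell,

$$h(z)=\max\{g(z),\ h(z^{\rightarrow}),\ h(z^{\uparrow})\}.$$

Here we consider the free points of the cell that dominate z coordinatewise. Among them, g(z) is the largest height, $z^{\rightarrow}$ is the lowest point on the right side, and $z^{\uparrow}$ is the leftmost point on the top side. Missing terms count as −∞. The formula follows from convexity.

On the free interval of a side, h is nonincreasing. We store it as a list of pieces, each either a constant or the function g on the bottom side of some cell. A piece can be evaluated, or compared with a constant, in constant time.

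On the top and right boundaries of the diagram, h is constant on each free interval and is found by a scan. We process the cells from right to left and from top to bottom.

* On the left side of a cell, g(z) and $h(z^{\uparrow})$ are constant. Let [α,β] be the free interval of the right side. At height y ≤ β, the term $h(z^{\rightarrow})$ is the value on the right side at height max(y,α). Above β it is missing.
* On the bottom side, $h(z^{\rightarrow})$ is constant, and $h(z^{\uparrow})$ is obtained from the top side in the same way. Where this term is present, it is at least g(z). Where it is missing, we use g.

In both cases we take the possibly empty list of the opposite side, add at most one piece at each end, clip it to the new free interval, and take the maximum with a constant. Since the function is nonincreasing, the last operation replaces a final stretch by one piece.

All changes occur at the ends of the list, which we modify in place as a deque. Each cell creates O(1) pieces, so the updates take O(nm) time in total. We read off the values needed in (4) by binary search while the relevant list is available.

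**The set H.** Call the following O(m) heights *special* for a column J = (u,v):

* the integers 0,…,m;
* the endpoints of the intervals of Y(u,u), Y(u,v) and Y(v,v);
* in each cell of J, the heights of a lowest, a highest and a rightmost free point.

Let H be the set of heights that are special for some column. Each special height of J forms a run of J by itself. The elements of H strictly between two consecutive special heights of J form another run. Within a row, t_J is concave, and so it is monotone on either side of a maximizer. Together with (3), this proves (b). Properties (c) and (d) follow by binary search, using Y(u,u) at the cuts.

For (a), let y ∉ H and let y⁻ < y < y⁺ be its neighbors in H. Each set Y(u,u) or Y(u,v) that contains y contains all of [y⁻,y⁺]. If t_J(y) is defined, then t_J is defined and monotone on [y⁻,y⁺]. Hence τ_J(y) ≤ max(τ_J(y⁻),τ_J(y⁺)) for every column, and every cut in C(y) lies in C(y⁻). This proves (a). ∎

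We apply Lemma 6 with δ = r to F_x and, with both curves reversed, to B_x. The prefixes of F_x and suffixes of B_x indexed by the resulting sets H are the *candidates at x*. There are at most M = O(nL) of them. Candidates of different windows are treated as distinct objects. We describe operations for the windows F_x; those for B_x are mirror images.

From now on, a candidate C *covers* the points of Cov(C,r), unless another radius is stated. Lemmas 5 and 6(a) give the following.

**Corollary 7.** If Q is a center and x ∈ Cov(Q,Δ), then at most four candidates at x together cover Cov(Q,Δ).

A candidate has at most 2L edges. It can therefore be split into two centers without losing coverage.

## 4. A fractional cover

Put η = 1/100. Suppose that we have K = n^{O(1)} windows whose candidates carry weights in (0,2], with total weight μ. The *load* of x is the total weight of the candidates that cover x.

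For each window we store the weights in a segment tree. In O(log n) time it multiplies a range by a scalar, or finds where the partial sums from either end of a range first reach a given value.

**Lemma 8 (sketch).** For an edge e of P, in time O(KL log² n) we can compute O(KL log n) weighted subintervals of e with the following properties. Let f(x) be the total weight of the intervals containing x.

(i) If x ∈ e is not a cut of any window, then load(x) ≤ (1+η)f(x) + η.

(ii) For every nonempty set A, the weight of the intervals containing A is at most the weight of the candidates that cover all of A.

(iii) The intervals have total weight at most 2μ.

*Proof.* Over all windows, the columns in e have S = O(KL) runs in total. Put θ_j = (η/S)(1+η)^j for j ≥ 0, and θ_{−1} = 0.

Consider a run of a column J. By Lemma 6(b), we can traverse it in a direction in which the parts of J covered by its candidates decrease under inclusion. For each θ_j not exceeding the weight of the run, find the first candidate at which the partial sum reaches θ_j. Let I_j be the part of J that this candidate covers, and give I_j the weight θ_j − θ_{j−1}. There are O(log n) such indices j, and each costs O(log n) time.

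For x ∈ J, the run contributes at least θ_j to load(x) exactly when x ∈ I_j. So if its contribution lies in [θ_j,θ_{j+1}), then it contributes θ_j to f(x). Contributions smaller than θ₀ sum to at most η. This proves (i).

If some intervals of a run contain A, they are I₀,…,I_j for some j. They weigh θ_j, and candidates of the run with total weight at least θ_j cover I_j ⊇ A. At most one column of each window contains A, so (ii) follows.

Finally, the intervals of a run weigh no more than the run, and each candidate belongs to at most two runs on e. This gives (iii). ∎

Define **Check(e)** as follows. Compute the sketch, and sort its endpoints together with the ends of e and all cuts on e. The function f is constant between consecutive points. If f < 1 on one of these open intervals, return its midpoint. Otherwise accept. This takes O(KL log² n) time.

By (i), a returned point has load less than 1+2η. If Check accepts, then by (ii) the load is at least 1 at all but finitely many points of e. Since coverage sets are closed, it is then at least 1 on all of e.

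The next algorithm uses multiplicative weights in the manner of [10,12], organized in passes as in [11]. Unlike those algorithms, it creates its candidates as it runs.

**Proposition 9.** In deterministic time O(dnkℓ log⁴ n) we can compute O(k log n) windows and weights on their candidates, of total weight μ ≤ 4.25k, such that every point of [0,1] has load at least 1.

*Proof.* Put $w_0=\eta^2/M$ and $R=\lceil\eta^{-1}\log_{1+\eta}(2/w_0)\rceil=O(\log n)$. Start with no windows. For t = 1,…,R, perform the following pass.

1. Go through the edges e of P. While Check(e) returns a point x, perform a *step*:
   * create the two windows at x, giving each new candidate the weight w₀;
   * multiply by 1+η the weight of every candidate, old or new, that covers x.
2. Record the total weight μ_t.
3. Divide all weights by 1+η.

Weights only increase during item 1. Hence every point has load at least 1 when μ_t is recorded.

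Just before the multiplication in a step, x has load less than 1+2η+η² < 1+3η. This has two consequences. No weight ever exceeds (1+η)(1+3η) < 2. Also, a step increases the total weight by at most η² + η(1+3η) = η(1+4η).

**The number of steps.** Each candidate is divided at most R times. So it is multiplied at most R + log_{1+η}(2/w₀) ≤ (1+η)R times.

Fix an optimal solution. Assign each step to an optimal center Q with x ∈ Cov(Q,Δ). At the first step assigned to Q, Corollary 7 supplies at most four newly created candidates that together cover Cov(Q,Δ). Every step assigned to Q, including the first, multiplies at least one of them. The total number T of steps therefore satisfies

$$T\le4k(1+\eta)R=O(k\log n).$$

**The total weight.** Pass t removes weight ημ_t/(1+η). No more weight can be removed than was added, so

$$\frac{\eta}{1+\eta}\sum_{t=1}^R\mu_t\le T\eta(1+4\eta).$$

Hence min_t μ_t ≤ 4k(1+η)²(1+4η) ≤ 4.25k. We rerun the algorithm up to the moment at which this minimum is recorded, and output its state.

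**Running time.** There are K ≤ 2T = O(k log n) windows. Each costs O(c_ε dn log n + nL(d + log n)) time to construct. By Lemma 6(c), the multiplications in one step take O(KL log n) time. There are R(n−1) + T = O(n log n) calls to Check, each taking O(kL log³ n) time. Since k ≤ n, the stated bound follows. ∎

## 5. Deterministic rounding: proof of Theorem 1

Take the windows and weights of Proposition 9.

**A small ground set.** Compute the sketch of each edge e. Give each endpoint of a sketch interval the weight of that interval. By Lemma 8(iii), the endpoints weigh at most 4μ in total.

Scan the endpoints from left to right. Divide e at an endpoint whenever the weight accumulated since the previous division exceeds η. Also divide e at all cuts of all windows. Call the resulting open intervals *atoms*. Each atom lies in one column of every window, and the endpoints inside it weigh at most η. The number N of atoms satisfies

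$$k\le n-1\le N=O\bigl(n(K+\mu/\eta)\bigr)=O(nk\log n).$$

Let A be an atom and x ∈ A. Lemma 8(i) gives f(x) ≥ (1−η)/(1+η) ≥ 1−2η. A sketch interval that contains x but not all of A has an endpoint in A. By Lemma 8(ii),

$$\text{the candidates that cover all of }A\text{ weigh at least }1-3\eta.\tag{5}$$

It suffices to cover all atoms, because they are dense in [0,1] and coverage sets are closed.

**Estimating gains.** Keep the set U of remaining atoms in a balanced search tree that supports rank queries. The *gain* of a candidate is the number of atoms of U that it covers entirely.

For one window, in time O(nL log² n), we can compute an estimate ĝ for every candidate such that

$$\hat g\le\text{gain}\le(1+\eta)\hat g.\tag{6}$$

To do so, put φ_j = (1+η)^j for j ≥ 0, and φ_{−1} = 0. Within a column J, a candidate covers an initial part of the sequence of remaining atoms. For each j, find the ⌈φ_j⌉-th remaining atom of J, if it exists. In each run of J, the candidates that cover this atom form a range, which we find by binary search. Add φ_j − φ_{j−1} to their estimates.

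A candidate that covers q ≥ 1 remaining atoms in J thereby receives the largest φ_j ≤ q. This proves (6), and shows that ĝ ≥ 1 whenever the gain is positive. There are O(nL log n) range additions, and one prefix-sum computation carries them all out.

**The greedy algorithm.** We use decreasing thresholds, as in [13]. For θ = N, N/(1+η), N/(1+η)², …, sweep through the windows. While the current window has a candidate with ĝ ≥ θ, select that candidate, remove its atoms from U, and recompute the estimates for this window. Stop after the first sweep with θ ≤ 1. At that point no candidate has positive gain, so U is empty by (5).

In the first sweep, any selected candidate has the maximum possible gain N. After a sweep with threshold θ, all gains are less than (1+η)θ. A candidate selected in the next sweep has gain at least θ/(1+η). So every selected candidate has at least (1+η)^{−2} times the current maximum gain.

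By (5) and averaging, the maximum gain is at least (1−3η)|U|/μ. Each selection therefore removes at least

$$\frac{1-3\eta}{(1+\eta)^2\mu}\,|U|\ \ge\ \frac{|U|}{4.47\,k}$$

atoms. After ⌈4.47k ln(N/k)⌉ selections at most k atoms remain, and at most k further selections remove them.

Finally, split each selected candidate into two centers. These centers cover P at radius r = (3+ε)Δ. Since N/k = O(n log n), their number is at most

$$8.94\,k\,\bigl(\ln n+\ln\ln n+O(1)\bigr)\le(9\ln n+O(1))\,k.$$

**Running time.** Constructing the atoms takes O(nKL log² n) time. Estimates are computed once per window in each of O(log n) sweeps, and once per selection. This gives O(k log² n) computations, each taking O(nL log² n) time. By Lemma 6(d), updating U costs O(n log n) per selection and O(log n) per removed atom. Together with Proposition 9, the total is O(dnkℓ log⁴ n). ∎

## 6. A ratio independent of n: proof of Theorem 2

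Take the fractional cover of Proposition 9, so that 1 ≤ μ ≤ 4.25k. Let s = ⌈cμ ln(2μL)⌉ for a sufficiently large absolute constant c. Draw s candidates independently, with probabilities proportional to their weights.

**Lemma 10.** With probability at least 1/2, the sample covers P at radius 3r.

*Proof.* We use double sampling [14]. The key is to describe the part of P around a point by two of the sampled curves. This removes n from the union bound.

For candidates A, B, a parameter u on A and a parameter v on B, define a set 𝓡(A,u,B,v) of candidates. A candidate C belongs to it if C can be split at some parameter t so that

* the first part is 2r-close to a subcurve of A ending at u, and
* the second part is 2r-close to a subcurve of B starting at v.

**Claim 1.** Let 𝒞 be a nonempty set of candidates that cover x at radius r. There are A, B ∈ 𝒞 and u, v such that 𝒞 ⊆ 𝓡(A,u,B,v), and every member of 𝓡(A,u,B,v) covers x at radius 3r.

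For each C ∈ 𝒞, fix an interval [a_C,b_C] containing x, a matching of cost at most r between C and P[a_C,b_C], and a parameter t_C matched to x. Choose A with a_A minimal and B with b_B maximal. Put u = t_A and v = t_B.

The part of C before t_C is r-close to P[a_C,x]. Since a_A ≤ a_C, the latter is r-close to a subcurve of A ending at u. The symmetric statement holds for B. Hence C ∈ 𝓡(A,u,B,v).

Conversely, every subcurve of A ending at u is r-close to some P[a,x]. Every subcurve of B starting at v is r-close to some P[x,b]. So every member of 𝓡(A,u,B,v) is 3r-close to some P[a,b] with a ≤ x ≤ b. This proves Claim 1.

**Claim 2.** Given a list of 2s candidates, the sets 𝓡(A,u,B,v) with A and B in the list induce O(s⁴L⁶) distinct sublists.

Fix A, B and C. Consider the free space of A and C at radius 2r. The first condition on (u,t) says that this point is reachable from the bottom of the diagram. Within one cell, the reachable points are the free points that dominate the lowest reachable point of the left side or the leftmost reachable point of the bottom side. They form a semialgebraic set of constant description complexity, whatever the dimension d. The same holds for the second condition on (v,t).

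Choose one edge from each of A, B and C, and eliminate t. It follows that {(u,v) : C ∈ 𝓡(A,u,B,v)} is a union of O(L³) semialgebraic sets of constant description complexity.

For fixed A and B, the sublist is therefore determined by the signs of O(sL³) polynomials of bounded degree in (u,v). Any q polynomials of bounded degree in two variables have O(q²) sign patterns [15]. Summing over the 4s² pairs (A,B) proves Claim 2.

**The union bound.** Let E be the event that the sample leaves some point uncovered at radius 3r. Draw a second, independent sample of size s.

Condition on a first sample for which E holds, and fix an uncovered point x. The number of members of the second sample that cover x at radius r is binomial with mean at least s/μ ≥ 8. By Chebyshev's inequality, it is at least s/(2μ) with probability at least 1/2.

Apply Claim 1 to those members. We conclude that, with probability at least Pr[E]/2, one of the sublists of Claim 2 has at least s/(2μ) entries and lies entirely in the second sample.

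The two samples can be generated by drawing 2s candidates and then splitting the list into halves uniformly at random. A fixed sublist with q entries falls in the second half with probability at most 2^{−q}. Thus

$$\tfrac12\Pr[E]\le O(s^4L^6)\,2^{-s/(2\mu)}\le\tfrac14$$

when c is large enough. ∎

To test whether a sample covers P, apply Lemma 6(d) with δ = 3r to each sampled curve and take the union of the intervals. This takes O(snL(d + log n)) time, and s = O(k log n). Resample until the test succeeds, which takes at most two attempts in expectation.

Splitting the sampled curves gives at most 2s = O(k log(kℓ)) centers at radius (9+3ε)Δ. Replacing ε by ε/3 proves Theorem 2. ∎

## 7. Coverage maximization: proof of Theorem 3

Let OPT be the measure covered by an optimal set of κ centers at radius Δ. If κ ≥ G, output the G pieces of P. Otherwise, the κ pieces of largest measure show that OPT ≥ κ/G.

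**Windows.** Draw q = ⌈10G/η⌉ uniform points of [0,1] and construct their windows and candidates. Since GL ≤ 2n, this takes O(dn² log n) time.

Let ν₁,…,ν_κ be the measures of the coverage sets of the optimal centers. The expected total measure of those sets that contain no drawn point is at most

$$\sum_j\nu_je^{-q\nu_j}\le\kappa/q\le\eta\,\mathrm{OPT}/10.$$

By Markov's inequality and Corollary 7, with probability at least 0.9 there are at most 4κ candidates that cover measure at least (1−η)OPT.

**Estimating measure.** Draw N = ⌈cG ln n⌉ further uniform points, for a sufficiently large constant c. Suppose that a fixed set of candidates covers measure p and a fraction p̂ of these points. The Chernoff bound gives

$$\Pr\bigl[\,|\hat p-p|>\eta\max(p,\mathrm{OPT})\,\bigr]\le2e^{-\eta^2N\cdot\mathrm{OPT}/3}.$$

There are n^{O(κ)} sets of at most 4κ candidates, and N·OPT ≥ cκ ln n. So with probability at least 0.9, all these sets satisfy |p̂−p| ≤ η max(p,OPT). Assume from now on that both good events occur, which has probability at least 4/5.

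**Selection.** Some set of at most 4κ candidates has p̂ ≥ (1−2η)OPT. Select κ candidates greedily, each time maximizing the number of newly covered sample points. Each selection closes at least a 1/(4κ) fraction of the remaining gap to (1−2η)OPT. The selected set therefore has

$$\hat p\ge(1-e^{-1/4})(1-2\eta)\,\mathrm{OPT}>0.21\,\mathrm{OPT}.$$

By the accuracy guarantee, it covers measure at least OPT/5.

Assign each covered point of [0,1] to the first selected candidate that covers it. Split each selected candidate into two centers, and keep the one that covers more of the measure assigned to that candidate. The at most κ kept centers cover measure at least OPT/10 at radius r.

**Running time.** Store the gains of all candidates in a segment tree with range addition and maximum queries. By Lemma 6(c), each sample point contributes O(qL) = O(n) ranges. These are added once and subtracted at most once, at a total cost of O(Nn log n) = O(n² log² n).

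By Lemma 6(d), finding the newly covered sample points takes O((n+N) log n) time per selection. Choosing the halves takes O(κnL(d + log n)) time, using Lemma 6 and a sweep over the resulting intervals. The total is O(dn² log² n). ∎
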